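\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\covgon}{cov.gon}
\DeclareMathOperator{\conngon}{conn.gon}
\DeclareMathOperator{\Pic}{Pic}
\def\bP{{\mathbb P}}
\def\cE{{\mathcal E}}

\begin{document}

\title{Curves of least gonality covering a symmetric product: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a smooth curve of genus $g\geq k+4$, where $2\leq k\leq 4$.
Bastianelli and Picoco proved that, unless $C$ is hyperelliptic, bielliptic or a plane quintic, the curves $Q+C$ with $Q\in C^{(k-1)}$ form the only family of curves of gonality $\gon(C)$ covering the symmetric product $C^{(k)}$.
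We give a short proof of this theorem, based on Rado's theorem on independent transversals and on a single counting inequality.
The argument also computes the covering gonality of $C^{(k)}$, and it extends to every $k\geq 5$ when $\gon(C)\geq 4k-7$.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the curves of least gonality that sweep out the $k$-fold symmetric product $C^{(k)}$ of a smooth complex projective curve $C$.

\smallskip
For an irreducible curve $E$, the \emph{gonality} $\gon(E)$ is the minimal degree of a dominant rational map $E\dashrightarrow\bP^1$.
The \emph{covering gonality} $\covgon(X)$ of a projective variety $X$ is the minimal gonality of an irreducible curve through a general point of $X$, and the \emph{connecting gonality} $\conngon(X)$ is defined in the same way with two general points.
We refer to \cite{BDELU,CM} for these invariants, and to \cite{LP} for the classification of the families computing the covering gonality of a surface in $\bP^3$.

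Each $Q\in C^{(k-1)}$ determines a copy
$$C_Q:=\{Q+p\mid p\in C\}\subset C^{(k)}$$
of $C$, whence $\covgon(C^{(k)})\leq\gon(C)$.
Outside a few cases of low genus, equality was established by Bastianelli \cite{B} for $k=2$, and by Bastianelli and Picoco \cite{BP1} for $k=3,4$.
In \cite[Theorem 1.1]{BP2} they went on to classify the families attaining this value.
Our purpose is to give a short proof of that classification. We state it so as to include the lower bound on the gonality.

\begin{theorem}[Bastianelli--Picoco]\label{thm:main}
Let $k\in\{2,3,4\}$, and let $C$ be a smooth complex projective curve of genus $g\geq k+4$ which is neither hyperelliptic, nor bielliptic, nor a smooth plane quintic.
Let $\cE\to T$ be a family of irreducible curves covering an open subset of $C^{(k)}$, whose general member satisfies $\gon(E_t)\leq\gon(C)$.
Then the general member is $E_t=C_Q$ for some $Q\in C^{(k-1)}$. In particular, the family is isotrivial.\\
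Equivalently, every irreducible curve of gonality at most $\gon(C)$ through a very general point of $C^{(k)}$ is one of the curves $C_Q$.
\end{theorem}

The equivalence of the two formulations is discussed in Remark \ref{rem:general}.
As in \cite{BP2}, the theorem has the following consequence.

\begin{corollary}\label{cor:conn}
Under the same assumptions, $\conngon(C^{(k)})>\covgon(C^{(k)})=\gon(C)$.
\end{corollary}

A few more lines show that both statements hold for every $k\geq5$, provided that $\gon(C)\geq 4k-7$ (see Remark \ref{rem:allk}). These values of $k$ are not covered by \cite{BP1,BP2}.

\smallskip
We start as in \cite{B}, from Mumford's trace map \cite{M}.
A general fiber of a $d$-gonal map of $E_t$ consists of $d$ sets $P_1,\dots,P_d$ of $k$ points on the canonical curve, and the Pl\"ucker vectors of their spans satisfy a linear relation.
In \cite{BP2} this is combined with a bound on the span of linear spaces in special position \cite[Theorem 2.5]{BP1}, whose proof is long, and with a separate study of ten patterns of overlap among the $P_i$, several of which split further according to $d$.

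We use neither that bound nor the value of the covering gonality.
When the $P_i$ are disjoint, Rado's theorem directly produces a divisor violating Clifford's theorem.
When they overlap, we consider sets of points meeting every $P_i$ but one, an idea taken from \cite[Claim 3.6]{BP1} and \cite[Section 3]{BP2}.
A theorem of Fulton, Harris and Lazarsfeld sharpens the resulting estimate, and we obtain one inequality (Claim \ref{claim:excess}) which disposes of $k=2,3$ at once.
For $k=4$ we use that the statement, once phrased in terms of Galois conjugates, applies to arbitrary subsets of the $P_i$. This extends the reduction to a smaller symmetric product made in some of the cases of \cite{BP2}.
Only the octahedron survives the inequality. We exclude it by projecting from two points, as in \cite{BP2}, and applying Clifford's theorem again.

\smallskip
Section \ref{sec:prel} states the classical results we need and derives the linear relation.
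Section \ref{sec:proof} contains the proofs of Theorem \ref{thm:main} and Corollary \ref{cor:conn}.

\subsection*{Notation}
The ground field is $\mathbb C$, and parameter spaces of families are irreducible.
\emph{General} means outside a proper closed subset, and \emph{very general} means outside countably many of them.
From now on $C$ has genus $g\geq6$ and is not hyperelliptic, bielliptic or a smooth plane quintic.
We put $\gamma:=\gon(C)$ and $V:=H^0(C,K_C)^*$, and we represent each point of the canonical curve by a nonzero vector of $V$, denoted by the same letter.
For a finite set $D\subset C$, we write $\langle D\rangle\subset V$ for the span of these vectors and $\omega_D$ for their exterior product, taken in any order.
Dimensions of spans are those of vector spaces.

\section{Preliminaries}\label{sec:prel}

\subsection{Independent transversals}
The following is the linear analogue of Hall's marriage theorem.

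\begin{theorem}[Rado \cite{R}]\label{thm:rado}
Let $B_1,\dots,B_n$ be finite subsets of a vector space. If $\bigcup_{j\in J}B_j$ spans a subspace of dimension at least $|J|$ for every $J\subset\{1,\dots,n\}$, then there are linearly independent vectors $b_1\in B_1,\dots,b_n\in B_n$.
\end{theorem}

\subsection{Covering families and their traces}\label{sub:trace}
Let $T$ be a smooth variety, let $U\subset T\times\mathbb A^1\subset T\times\bP^1$ be a dense open subset, and let $M\to U$ be a connected finite \'etale Galois cover with group $G$.
The coordinate vector field of $\mathbb A^1$ lifts to a $G$-invariant vector field $\partial$ on $M$.
The group $G$ acts on the morphisms $M\to C$, hence on finite sets of such morphisms. The members of the orbit of a set are called its \emph{conjugates}.

\begin{definition}
A morphism $p\colon M\to C$ is \emph{moving} if $dp(\partial)$ is not identically zero.
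A nonempty set $P=\{p_1,\dots,p_k\}$ of moving morphisms is \emph{admissible} if $(p_1,\dots,p_k)\colon M\to C^k$ is dominant.
\end{definition}

Conjugates and nonempty subsets of an admissible set are admissible.
The next lemma is the Cayley--Bacharach property of \cite[Section 4]{B} (cf. also \cite{LP}), written as a linear relation.

\begin{lemma}\label{lem:trace}
Let $P_1,\dots,P_d$ be the distinct conjugates of an admissible set of cardinality $k$. For general $w\in M$ there are nonzero constants $c_i$ such that
$$c_1\,\omega_{P_1(w)}+\dots+c_d\,\omega_{P_d(w)}=0\quad\text{in }\textstyle\bigwedge^kV.$$
\end{lemma}

\begin{proof}
Given $\eta_1,\dots,\eta_k\in H^0(C,K_C)$, consider the $k$-forms
$$\theta_i:=\Big(\sum_{p\in P_i}p^*\eta_1\Big)\wedge\dots\wedge\Big(\sum_{p\in P_i}p^*\eta_k\Big).$$
They extend holomorphically to a smooth model of $M$ which is proper over $T\times\bP^1$.
The trace of a holomorphic form under a proper generically finite map of smooth varieties is holomorphic, and the trace of $\theta_1$ pulls back to $\frac{|G|}{d}\sum_i\theta_i$.
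Thus $\sum_i\theta_i$ comes from a holomorphic form on $T\times\bP^1$. As $\bP^1$ has no nonzero holomorphic $1$-forms, the contraction of $\sum_i\theta_i$ with $\partial$ vanishes.

For each $p\in\bigcup_iP_i$ there is a covector $\lambda_p$ at $w$ such that $(p^*\eta)_w=\eta(p(w))\,\lambda_p$ for all $\eta\in V^*$, where $p(w)$ is viewed in $V$. Therefore
$$(\theta_i)_w=(\eta_1\wedge\dots\wedge\eta_k)\big(\omega_{P_i(w)}\big)\cdot\bigwedge_{p\in P_i}\lambda_p .$$
Since $P_i$ is admissible and $w$ is general, the $\lambda_p$ with $p\in P_i$ are linearly independent and do not vanish on $\partial$.
So for general tangent vectors $\xi_2,\dots,\xi_k$ at $w$, all the numbers $c_i:=\big(\bigwedge_{p\in P_i}\lambda_p\big)(\partial,\xi_2,\dots,\xi_k)$ are nonzero.
Evaluating $\sum_i\theta_i$ on $(\partial,\xi_2,\dots,\xi_k)$, we find that every $\eta_1\wedge\dots\wedge\eta_k$ annihilates $\sum_ic_i\,\omega_{P_i(w)}$.
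\end{proof}

\subsection{Special divisors}
By the Riemann--Roch theorem, a finite set $D\subset C$ satisfies $h^0(D)=|D|-\dim\langle D\rangle+1$, where $|D|$ is its cardinality.
As $C$ is not hyperelliptic, Clifford's theorem \cite[p.\,107]{ACGH} then says that for $D\neq\emptyset$,
\begin{equation}\label{eq:clifford}
\dim\langle D\rangle\leq g-1\ \text{ and }\ |D|\geq2\dim\langle D\rangle\quad\Longrightarrow\quad |D|=2\dim\langle D\rangle=2g-2.
\end{equation}
We also need the bound $\gamma\leq (g+3)/2$ \cite[Theorem V.1.1]{ACGH}, and three estimates for the loci $W^r_n=\{L\in\Pic^n(C)\mid h^0(L)>r\}$ with $r\geq1$, whenever they are nonempty:
\begin{itemize}
\item[-] (Martens) $\dim W^r_n\leq n-2r-1$ if $n\leq g-1$ \cite[Theorem IV.5.1]{ACGH};
\item[-] (Mumford) $\dim W^r_n\leq n-2r-2$ if $n\leq g-2$ and $\gamma\geq4$ \cite[Theorem IV.5.2]{ACGH};
\item[-] (Fulton--Harris--Lazarsfeld) $\dim W^1_\gamma\leq1$, because $\dim W^1_n\geq2$ implies $W^1_{n-1}\neq\emptyset$ \cite{FHL}.
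\end{itemize}
Bielliptic curves and plane quintics are excluded only for the sake of Mumford's estimate.

\begin{lemma}\label{lem:BN}
Let $2\leq k\leq g-4$, and let $P$ be a general set of $k$ points of $C$. If $A\subset C\smallsetminus P$ is any finite set such that $A\cup P$ is linearly dependent, then
$$\mathrm{(i)}\ \ |A|\geq2;\qquad \mathrm{(ii)}\ \ |A|\geq3\ \text{ if }\gamma\geq4;\qquad \mathrm{(iii)}\ \ |A|\geq\gamma+1-\max\{k,3\}.$$
\end{lemma}

\begin{proof}
Let $C^1_n\subset C^{(n)}$ be the locus of divisors with $h^0\geq2$. Its dimension is at most the maximum of $\dim W^r_n+r$ over the $r\geq1$ with $W^r_n\neq\emptyset$.
If $\dim C^1_n<k$, then $P$ is contained in no divisor of $C^1_n$, hence in no divisor of degree at most $n$ with $h^0\geq2$. In that case $|A|+k>n$.

This applies to $n=k+1$ by Martens' estimate, and to $n=k+2$ by Mumford's when $\gamma\geq4$, proving (i) and (ii).
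Since $W^2_\gamma=\emptyset$, we have $\dim C^1_\gamma\leq2$, which proves (iii) for $k\geq3$.
For $k=2$, (iii) holds by the definition of $\gamma$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We deduce Theorem \ref{thm:main} from the following statement, set in the framework of \S\ref{sub:trace}.

\begin{theorem}\label{thm:conj}
If $2\leq k\leq4$ and $g\geq k+4$, every admissible set of cardinality $k$ has more than $\gamma$ conjugates.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
After a generically finite base change, we may assume that $T$ is smooth and that gonality pencils of the curves $E_t$ fit together into a dominant map $\cE\dashrightarrow T\times\bP^1$ over $T$, of degree at most $\gamma$ (cf. \cite[Example 4.7]{B}).
Take a component of $\cE\times_{C^{(k)}}C^k$ dominating $\cE$, pass to its Galois closure over $T\times\bP^1$, and shrink.
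We obtain a cover $M\to U$ as in \S\ref{sub:trace} which factors through $\cE$, and a dominant morphism $(p_1,\dots,p_k)\colon M\to C^k$ lifting $\cE\to C^{(k)}$.

The subgroup of $G$ corresponding to $\cE$ has index at most $\gamma$. It preserves the set $\{p_1,\dots,p_k\}$, hence also the subset of its moving elements.
By Theorem \ref{thm:conj}, this subset has at most one element.
So we may assume that $p_1,\dots,p_{k-1}$ are constant on the components of the fibers of $M\to T$.
For general $t$ such a component dominates $E_t$. Thus $E_t$ is contained in, and therefore equal to, a curve $C_Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conj}]
Take a counterexample with $k\geq2$ as small as possible, and let $P_1,\dots,P_d$ be its conjugates, so that $d\leq\gamma$.
We call them \emph{blocks}, and we set $S:=P_1\cup\dots\cup P_d$.
Evaluation at a general $w\in M$ identifies $S$ with a subset of $C$.
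Then $G$ acts on $S$ and permutes the blocks transitively, Lemma \ref{lem:BN} applies to each block, and Lemma \ref{lem:trace} reads
\begin{equation}\label{eq:relation}
c_1\,\omega_{P_1}+\dots+c_d\,\omega_{P_d}=0,\qquad c_i\neq0.
\end{equation}
Taking the exterior product with $\omega_B$ kills the terms of the blocks that meet $B$. Hence
\begin{equation}\label{eq:dependent}
\text{if $B\subset S$ meets every block except $P_i$, then $B\cup P_i$ is linearly dependent.}
\end{equation}
Moreover, no point lies in all the blocks. Otherwise $Q:=\bigcap_iP_i$ would be an admissible set with a single conjugate, and Lemma \ref{lem:trace} would give $\omega_Q=0$, whereas $P_1$ is linearly independent.

\medskip
\underline{Case A:} the blocks are pairwise disjoint.
By \eqref{eq:dependent}, any points $b_2\in P_2,\dots,b_d\in P_d$ are linearly dependent in $V/\langle P_1\rangle$.
By Theorem \ref{thm:rado}, after renumbering there is an $m$ with $2\leq m\leq d$ such that $P_2\cup\dots\cup P_m$ spans a subspace of dimension at most $m-2$ in this quotient.
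Thus $D:=P_1\cup\dots\cup P_m$ satisfies
$$\dim\langle D\rangle\leq k+m-2\qquad\text{and}\qquad |D|-2\dim\langle D\rangle\geq(k-2)(m-2)\geq0.$$
Since $k\leq g/2$ and $m\leq(g+3)/2$, we have $\dim\langle D\rangle<g$.
Now \eqref{eq:clifford} yields $(k-2)(m-2)=0$ and $km=2g-2$, so one of $k,m$ equals $g-1$.
This is impossible, because $(g+3)/2<g-1$ for $g\geq6$.

\medskip
\underline{Case B:} some blocks overlap.
For $A\subset S$, let $h(A)$ be the number of blocks meeting $A$, and call $e(A):=h(A)-|A|$ the \emph{excess} of $A$.

\begin{claim}\label{claim:excess}
If $h(A)<d$ and $e(A)>0$, then $e(A)\leq\min\big\{d-4,\ \max\{k,3\}-2\big\}$. In particular, $e(A)\leq 2$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:excess}]
Say that $A$ misses $P_1$. For every other block $P_i$ missed by $A$, add to $A$ a point of $P_i\smallsetminus P_1$.
The resulting set $B$ meets every block except $P_1$, and
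\begin{equation}\label{eq:B}
|B|\leq |A|+\big(d-1-h(A)\big)=d-1-e(A).
\end{equation}
By \eqref{eq:dependent}, Lemma \ref{lem:BN} applies to $B$.
As $d\leq\gamma$, part (iii) gives $e(A)\leq\max\{k,3\}-2$.
Part (i) gives $\gamma\geq d\geq e(A)+3\geq4$, and then part (ii) gives $d\geq e(A)+4$.
\end{proof}

The \emph{multiplicity} of a point of $S$ is the number of blocks containing it. Let $x$ be a point of maximal multiplicity $\alpha$, so that $2\leq\alpha<d$.
By transitivity, all the blocks contain the same number $\nu\geq1$ of points of multiplicity $\alpha$.
The claim applied to $\{x\}$ shows that $\alpha\leq3$ and $d\geq5$.

If $\alpha=3$, then $\{x\}$ has excess $2$.
If $\alpha=2$, there are $\nu d/2>2\nu$ double points, so one of them, say $y$, lies outside the two blocks through $x$. Then $\{x,y\}$ meets $4<d$ blocks and has excess $2$.
In both cases the claim forces
$$k=4\qquad\text{and}\qquad d\geq6.$$

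By the minimality of $k$, a subset of a block with two or three elements has more than $d$ conjugates. This has two consequences.
\begin{itemize}
\item[(a)] \emph{All points have multiplicity $\alpha$, so $|S|=4d/\alpha\leq2d$.}
Otherwise $P_1$ splits into two nonempty parts, the points of multiplicity $\alpha$ and the rest. The stabilizer of $P_1$ preserves both, so each has at most $d$ conjugates. But one of them has two or three elements.
\item[(b)] \emph{No two points lie in exactly the same blocks.}
Indeed, lying in the same blocks is a $G$-invariant equivalence relation. Each class is contained in two distinct blocks, so it has at most three elements. If it had at least two, it would have at most $|S|/2\leq d$ conjugates.
\end{itemize}

Suppose that $\alpha=3$. Besides $x$, the three blocks through $x$ contain nine points, counted with repetition.
So some $y\neq x$ lies in an odd number of them, and by (b) in exactly one.
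Then $\{x,y\}$ meets $5<d$ blocks and has excess $3$, against the claim.

Hence $\alpha=2$. By (a) and (b), the blocks and the points are the vertices and the edges of a simple $4$-regular graph, with $2d$ edges.
Choose a path with four vertices. At most $16-3=13$ edges touch these vertices, so if $d\geq7$ some edge avoids them.
Together with the first and last edges of the path, it forms a set meeting $6<d$ blocks and having excess $3$, against the claim.

Therefore $d=6$, each vertex is adjacent to all the others but one, and the graph is the octahedron.
Let $P_1,P_2$ be opposite vertices, and put $W:=\langle P_1\cup P_2\rangle$.
The four points of $S\smallsetminus(P_1\cup P_2)$ are the edges of the equator. Two opposite ones $y,z$ together meet $P_3,\dots,P_6$, so \eqref{eq:relation} gives
$$c_1\,y\wedge z\wedge\omega_{P_1}=-c_2\,y\wedge z\wedge\omega_{P_2}.$$
By Lemma \ref{lem:BN}(ii), $P_1$ remains linearly independent when any two points are added to it.
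It follows that both sides are nonzero, so that $W\subset\langle\{y,z\}\cup P_1\rangle$, and also that $\dim W\geq6$.
Thus $W$ has dimension $6$ and contains $y$ and $z$. The same holds for the other pair of opposite edges of the equator.
So the twelve points of $S$ span a space of dimension $6$. As $g\geq8$, this contradicts \eqref{eq:clifford}.
\end{proof}

\begin{remark}\label{rem:general}
The statement on families is the one proved in \cite[Theorem 3.1]{BP2}, where the pointwise statement is regarded as a reformulation of it.
To pass from the first to the second, note that the irreducible curves of gonality at most $\gamma$ other than the $C_Q$ are parameterized by countably many families. None of these covers $C^{(k)}$, so all such curves lie in a countable union of proper closed subsets. The converse is clear.
This is the sense in which we understand the general point of \cite[Theorem 1.1]{BP2}, and the reason why we call it very general.
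\end{remark}

\begin{remark}\label{rem:allk}
\emph{Theorem \ref{thm:conj}, and with it Theorem \ref{thm:main} and Corollary \ref{cor:conn}, also holds when $k\geq5$ and $\gamma\geq4k-7$.}

Indeed, a counterexample of least cardinality still satisfies these two inequalities.
We have $g\geq2\gamma-3\geq2k\geq k+4$, so the proof is unchanged up to the end of Case A.
In Case B, \eqref{eq:B} and Lemma \ref{lem:BN}(iii) show that
$$h(A)<d\quad\Longrightarrow\quad e(A)\leq b:=k-2-(\gamma-d).$$
In particular $2\leq\alpha\leq b+1$. Moreover $d-4b\geq\gamma-4k+8>0$.

Let $A$ be maximal among the sets with $h(A)<d$ and $h(A)\geq2|A|$; the empty set is one of them.
Then $h(A)\leq2e(A)\leq2b<d/2$.
Since each block contains $\nu$ of the $\nu d/\alpha$ points of multiplicity $\alpha$, such a point lies on average in $\alpha(d-h(A))/d>1$ blocks missed by $A$.
So some point $y$ lies in at least two of them.
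As $h(A\cup\{y\})\leq2b+\alpha\leq4b<d$, this contradicts the maximality of $A$.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:conn}]
Let $x=p_1+\dots+p_k\in C^{(k)}$ be very general.
By Theorem \ref{thm:main}, the irreducible curves of gonality at most $\gamma$ through $x$ are the $k$ curves $C_{x-p_i}$.
They have gonality exactly $\gamma$, so $\covgon(C^{(k)})=\gamma$.
Since $k\geq2$, none of them contains a second general point, so $\conngon(C^{(k)})>\gamma$.
\end{proof}

\end{document}
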